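\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cS{{\mathcal S}}
\def\cH{{\mathcal H}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cZ{{\mathcal Z}}
\def\one{{\mathbf 1}}
\def\conv{{\rm conv}}
\def\cl{{\rm cl}}
\allowdisplaybreaks

\title{Explicit convexification of quadratic sets with indicator variables beyond two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the closed convex hull of
$\cS_n=\{(x,X,z): X=xx^T,\ x_i(1-z_i)=0\ \forall i,\ x\ge 0,\ z\in\{0,1\}^n\}$.
De Rosa and Khajavirad described this hull for $n=2$, in eight pieces. For every $n$, we give an explicit relaxation in the original variables, with one nonlinear inequality for each indicator and one for each pair of indicators. It equals the hull when $n=2$, and in every dimension it is exact for all quadratic forms with nonpositive off-diagonal entries. We determine all sign patterns for which it is exact, and we give a separation algorithm. As a consequence, the epigraph of any Stieltjes quadratic with nonnegative variables and indicators is convexified by one doubly nonnegative matrix of order $2n+1$. We also describe the entire hull for $n=3$ by an explicit family of linear inequalities. Finally, we show that the boundary of the hull cannot be computed by radicals for $n\ge3$, and that the hull has no semidefinite representation for $n\ge4$.
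\end{abstract}

\section{Introduction}
\label{sec:intro}

Many models in sparse estimation, portfolio selection and network design have the form
\begin{align}
\min\quad & x^TQ_0x+q_0^Tx+d^Tz \tag{QPI}\label{qpi}\\
{\rm s.t.}\quad & x^TQ_jx+q_j^Tx\le \beta_j,\quad j\in[m],\nonumber\\
& x_i(1-z_i)=0,\quad i\in[n],\nonumber\\
& x\in\R^n_+,\ z\in\{0,1\}^n,\nonumber
\end{align}
possibly with further linear constraints. Here $[n]=\{1,\dots,n\}$, and the symmetric matrices $Q_j$ need not be positive semidefinite (PSD). After the substitution $X=xx^T$, all the nonconvexity of Problem~\eqref{qpi} lies in the set
\[
\cS_n:=\big\{(x,X,z):\ X=xx^T,\ x_i(1-z_i)=0\ \ \forall i\in[n],\ x\in\R^n_+,\ z\in\{0,1\}^n\big\}.
\]
We write $\cH_n:=\overline{\conv}(\cS_n)$ for its closed convex hull. The univariate case is the basis of the perspective relaxation.

\begin{proposition}[\cite{AAG,GL}]
$\cH_1=\{(x,X,z): X_{11}z_1\ge x_1^2,\ x_1\ge0,\ X_{11}\ge0,\ 0\le z_1\le 1\}$.
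\end{proposition}

De Rosa and Khajavirad~\cite{DK} described $\cH_2$ in the original variables. They divide the space into eight regions, and on each region they compute the smallest feasible $X_{11}$ in closed form. For the bivariate set with the additional bounds $x\le\one$, Anstreicher and Burer~\cite{AB} gave an extended formulation and conjectured a simpler one. Zhang, Ouyang and Yang~\cite{ZOY} recently proved that conjecture by listing all extreme valid inequalities. These three descriptions concern two variables. Dong and Linderoth~\cite{DL} studied lifted inequalities for the bounded set in any dimension.

\paragraph{Quadratic forms with nonpositive off-diagonal entries.}
A positive definite matrix with nonpositive off-diagonal entries is called a \emph{Stieltjes matrix}. Atamt\"urk and G\'omez~\cite{AG18} reduced the minimization of a Stieltjes quadratic with indicators to submodular minimization, under a sign condition on the linear term. That condition was removed in~\cite{HGP}. Less is known about convex formulations. Liu, Atamt\"urk, G\'omez and K\"u\c{c}\"ukyavuz~\cite{LAGK} gave a semidefinite relaxation with a block of inequalities for each of the $n!$ permutations, and proved it exact when all linear coefficients have the same sign. (Their variables are free, but under this condition they may be taken of one sign.) For other convex quadratics, hulls of epigraphs are known in the bivariate case~\cite{HGA} and in the rank-one case~\cite{AG23}. For free variables there are general extended formulations~\cite{WAGK,CFHGL}, which have polynomial size under assumptions on rank or sparsity.

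\paragraph{Our contributions.}
We define an explicit relaxation $\cK_n$ of $\cS_n$ in the variables $(x,X,z)$. Theorem~\ref{main} determines, for every $n$, the sign patterns of quadratic forms for which $\cK_n$ is exact. Its case $n=2$ replaces the eight pieces of~\cite{DK} by three globally valid inequalities, added to the standard semidefinite and bound constraints. For general $n$ it covers all matrices with nonpositive off-diagonal entries, with no condition on rank, sparsity or the linear term. To our knowledge, this gives the first convex hull formulation of polynomial size for general Stieltjes quadratics with nonnegative variables and indicators.

One would like a description of all of $\cH_n$, with no hypothesis on signs. Theorem~\ref{three} gives one for $n=3$, by infinitely many explicit linear inequalities. Theorem~\ref{limits} shows that a closed form of the kind found in~\cite{DK} does not exist for any $n\ge3$, and that a semidefinite formulation does not exist for any $n\ge4$.

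Section~\ref{sec:main} states the results, and Section~\ref{sec:sep} treats separation. Section~\ref{sec:proof1} proves Theorem~\ref{main}, and Section~\ref{sec:proof23} proves Theorems~\ref{three} and~\ref{limits}. The auxiliary lemmata are collected in Section~\ref{sec:lemmata}.

\section{Main results}
\label{sec:main}

Inequalities between vectors or matrices are entrywise, and $\succeq$ is the PSD order. For $J\subseteq[n]$, we write $x_J$ for the subvector, $X_J$ for the principal submatrix, and $c(J)=\sum_{i\in J}c_i$. We start from the standard relaxation
\[
\cC_n:=\{(x,X,z):\ X\succeq xx^T,\ X\ge0,\ x\ge0,\ z\in[0,1]^n\}.
\]
The first family of inequalities has one member for each $k\in[n]$:
\begin{equation}\tag{A}\label{A}
z_k\ \ge\ \varphi_k(x,X):=\sup\big\{2h^Tx-h^TXh:\ h\in\R^n,\ h_i\le0\ \ \forall i\ne k\big\}.
\end{equation}
By Lemma~\ref{lem:phi}, on $\cC_n$ the supremum is attained and
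\begin{equation}\label{phi}
\varphi_k(x,X)=\max\big\{x_J^TX_J^{-1}x_J:\ J\subseteq[n],\ X_J\succ0,\ (X_J^{-1}x_J)_i\le0\ \ \forall i\in J\setminus\{k\}\big\},
\end{equation}
where $J=\emptyset$ contributes $0$. Vectors $h$ supported on $\{k\}$ show that~\eqref{A} implies $X_{kk}z_k\ge x_k^2$.

For the second family, put
\begin{equation}\label{angles}
\sigma_i=\sqrt{X_{ii}-x_i^2},\quad \omega_i=\sqrt{\frac{1-z_i}{z_i}},\quad
\theta_i=\arccos\frac{x_i\omega_i}{\sigma_i},\quad \psi_{ij}=\arccos(\omega_i\omega_j).
\end{equation}
For each pair $i\ne j$ with $z_i+z_j>1$ and $\sigma_i\sigma_j>0$, we require
\begin{equation}\tag{B}\label{B}
X_{ij}\ \ge\ x_ix_j-\sigma_i\sigma_j\cos\big(\max\{0,\ \psi_{ij}-\theta_i-\theta_j\}\big).
\end{equation}
For such a pair, the inequalities $X_{kk}z_k\ge x_k^2$ ensure that the three angles are defined and lie in $[0,\pi/2]$. Our relaxation is
\[
\cK_n:=\{(x,X,z)\in\cC_n:\ \eqref{A}\text{ and }\eqref{B}\text{ hold}\}.
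\]
We also use a standard lifted relaxation. Throughout, $w:=\one-z$. Let $\cD_n$ be the set of $(x,X,z)$ for which there are $n\times n$ matrices $U,W$ with
\begin{equation}\label{dnn}
M:=\begin{pmatrix}1&x^T&w^T\\ x&X&U\\ w&U^T&W\end{pmatrix}\succeq0,\qquad M\ge0,\qquad U_{ii}=0,\quad W_{ii}=w_i\quad\forall i\in[n].
\end{equation}

A relaxation of $\cS_n$ is \emph{exact for} a symmetric matrix $Q$ if it satisfies every inequality
\begin{equation}\label{valid}
\langle Q,X\rangle-2b^Tx+c^Tz+c_0\ge0
\end{equation}
that is valid for $\cS_n$. Equivalently, for all $b$ and $c$, the left-hand side has the same infimum over the relaxation as over $\cS_n$.

A \emph{sign pattern} consists of two sets $E^+,E^-$ of pairs $\{i,j\}\subseteq[n]$, $i\ne j$; the two sets may overlap. A matrix $Q$ \emph{conforms} to the pattern if, for $i\neq j$, $Q_{ij}>0$ implies $\{i,j\}\in E^+$ and $Q_{ij}<0$ implies $\{i,j\}\in E^-$.

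\begin{theorem}\label{main}
For every $n$, the set $\cK_n$ is closed and convex, and $\cH_n\subseteq\cD_n\subseteq\cK_n$. Moreover:
\begin{itemize}
\item[I.] $\cK_n$ is exact for every $Q$ with nonpositive off-diagonal entries. This remains true if the inequalities~\eqref{B} are dropped.
\item[II.] $\cH_2=\cD_2=\cK_2$.
\item[III.] $\cK_n$ is exact for all matrices conforming to $(E^+,E^-)$ if and only if no pair in $E^+$ shares an index with a different pair in $E^+\cup E^-$.
\end{itemize}
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{sec:proof1}. Since $\cK_n$ and $\cD_n$ do not depend on $Q$, they convexify several quadratics simultaneously.

\begin{corollary}\label{epi}
Let $Q_1,\dots,Q_m$ be symmetric matrices with nonpositive off-diagonal entries, and let
\[
\cZ=\{(x,z,t):\ (x,xx^T,z)\in\cS_n,\ t_j\ge x^TQ_jx\ \ \forall j\in[m]\}.
\]
Then
\[
\overline{\conv}(\cZ)=\cl\{(x,z,t):\ \exists X\text{ with }(x,X,z)\in\cD_n,\ t_j\ge\langle Q_j,X\rangle\ \ \forall j\in[m]\}.
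\]
The same holds with $\cK_n$ in place of $\cD_n$. If some $Q_j$ is positive definite, the closure on the right can be omitted.
\end{corollary}

\begin{remark}
The linear inequalities that make up~\eqref{A} are rank-one cuts of a known type; see \cite{AG23,DL,ZOY}. The new fact in Part~I is that they suffice. Inequality~\eqref{B} comes from the cycle condition for PSD completion~\cite{BJT}, and its linear cuts (Lemma~\ref{lem:cut}) are the rank-two inequalities of~\cite{ZOY}. The identity $\cH_2=\cD_2$ is the unbounded counterpart of the conjecture proved in~\cite{ZOY}. The absence of upper bounds matters for Part~I: over a box, the usual semidefinite relaxations have a gap for these matrices even without indicators~\cite{ZW}.
\end{remark}

\begin{remark}
Our proofs do not rely on~\cite{DK}. In the August 2022 version of that paper, the face of $\cH_2$ with $X_{12}=0$ is described by the perspective inequalities and bounds alone. The point $x=z=(1,1)$, $X=I$ shows that $X\succeq xx^T$ is needed there too.
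\end{remark}

In every dimension, the inequalities~\eqref{A} also describe the hull itself on an explicit region with nonempty interior. The next result extends Proposition~2 of~\cite{DK}, which concerns the inequality $z_1\ge x^TX^{-1}x$ for $n=2$.

\begin{proposition}\label{region}
Let $X\succ0$ and $N_k=\{k,\dots,n\}$. Suppose that, for each $k\in[n]$, the first entry of $X_{N_k}^{-1}x_{N_k}$ is positive and its other entries are nonpositive. Then
\[
(x,X,z)\in\cH_n\quad\Longleftrightarrow\quad x_{N_k}^TX_{N_k}^{-1}x_{N_k}\le z_k\le1\quad\forall k\in[n].
\]
The hypothesis and the inequality $x^TX^{-1}x<1$ hold together on a nonempty open set of pairs $(x,X)$.
\end{proposition}

Corollary~\ref{epi} and Proposition~\ref{region} are proved at the end of Section~\ref{sec:sep}.

We now drop all assumptions on signs. For three variables, nonconvex quadratic forms contribute nothing beyond $X\ge0$.

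\begin{theorem}\label{three}
A point $(x,X,z)$ lies in $\cH_3$ if and only if $X\ge0$, $z\le\one$, and
\begin{equation}\label{cuts3}
2b^Tx-\langle Q,X\rangle-c^Tz\ \le\ \max\big\{b_J^TQ_J^{-1}b_J-c(J):\ J\subseteq[3],\ Q_J^{-1}b_J\ge0\big\}
\end{equation}
for all $Q\succ0$, $b\in\R^3$ and $c\in\R^3_+$. Here $J=\emptyset$ contributes $0$.
\end{theorem}

In~\cite{DK}, the smallest feasible $X_{11}$ is obtained from the other coordinates by arithmetic operations and square roots. This is possible only for $n\le2$.

\begin{theorem}\label{limits}
\leavevmode
\begin{itemize}
\item[I.] Let $n\ge3$. Fix
\[
(x_1,x_2,x_3)=(1,\tfrac38,\tfrac12),\qquad (z_1,z_2,z_3)=(\tfrac78,\tfrac38,\tfrac12),
\]
\[
X_{12}=X_{13}=\tfrac38,\qquad X_{22}=\tfrac34,\qquad X_{23}=0,\qquad X_{33}=\tfrac12,
\]
and set all coordinates with an index above $3$ to zero. The smallest $X_{11}$ for which $(x,X,z)\in\cH_n$ is an algebraic number of degree five whose Galois group is the full symmetric group. In particular, it is not expressible by radicals.
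\item[II.] For $n\ge4$, the set $\cH_n$ is not the projection of a spectrahedron.
\end{itemize}
\end{theorem}

\begin{remark}
Part~II of Theorem~\ref{limits} is a direct consequence of a theorem of Bodirsky, Kummer and Thom~\cite{BKT}. Part~I excludes piecewise formulas by radicals over $\mathbb Q$. It does not exclude an implicit description by polynomial inequalities, which exists by quantifier elimination and which we do not compute. Also, the necessity in Part~III of Theorem~\ref{main} concerns $\cK_n$; we do not claim it for $\cD_n$.
\end{remark}

\section{The separation algorithm}
\label{sec:sep}

\paragraph{The separation problem.} For a point $P=(\tilde x,\tilde X,\tilde z)\in\cC_n$, either confirm that $P\in\cK_n$, or produce a linear inequality that holds on $\cK_n$ and fails at $P$.

\medskip
Although~\eqref{phi} has exponentially many terms, $n$ convex quadratic programs suffice.

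\paragraph{Algorithm \texttt{Separate}.}
\begin{enumerate}
\item For each $k$, compute a maximizer $h$ in the definition of $\varphi_k(\tilde x,\tilde X)$. If $\varphi_k(\tilde x,\tilde X)>\tilde z_k$, return the inequality $2h^Tx-h^TXh\le z_k$.
\item If~\eqref{B} fails for a pair $\{i,j\}$, increase $\tilde X_{ii}$ and $\tilde X_{jj}$ by a positive amount so small that it still fails. Compute $u$ and $a$ from Lemma~\ref{lem:atoms} for this pair, and return inequality~\eqref{cut} in the variables indexed by $i,j$.
\item Otherwise, report that $P\in\cK_n$.
\end{enumerate}

\begin{proposition}
Algorithm \texttt{Separate} is correct.
\end{proposition}

\begin{proof}
Only Step~2 needs an argument. Since $\tilde X\succeq\tilde x\tilde x^T$, inequality~\eqref{B} can fail only if $\theta_i+\theta_j<\psi_{ij}$. After the perturbation we also have $\theta_i,\theta_j>0$, so Lemmas~\ref{lem:atoms} and~\ref{lem:cut} apply. Inequality~\eqref{cut} holds on $\cH_2=\cK_2$, and hence on $\cK_n$. It is tight at the perturbed point once $X_{ij}$ is raised to the right-hand side of~\eqref{B}. Its coefficients on $X_{ii},X_{ij},X_{jj}$ are positive, so it fails at $P$.
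\end{proof}

In what follows, a \emph{random point} is a random vector $(\xi,\zeta)$ with finitely many values such that $(\xi,\xi\xi^T,\zeta)\in\cS_n$. Its \emph{moments} are $\E(\xi,\xi\xi^T,\zeta)$. The moments of random points are exactly the elements of $\conv(\cS_n)$.

\paragraph{Proof of Corollary~\ref{epi}.}
The right-hand side is closed and convex and contains $\cZ$. In a linear inequality $\sum_j\pi_jt_j-2b^Tx+c^Tz+c_0\ge0$ valid for $\cZ$, we must have $\pi\ge0$. Then~\eqref{valid} is valid for $\cS_n$ with $Q=\sum_j\pi_jQ_j$, and so holds on $\cK_n\supseteq\cD_n$ by Theorem~\ref{main}. Hence the given inequality holds on the right-hand side. If $Q_j\succ0$, then a bound on $t_j$ bounds $X\succeq0$. Since $\cD_n$ and $\cK_n$ are closed, the projection is then closed. \qed

\paragraph{Proof of Proposition~\ref{region}.}
Let $h^k$ be $X_{N_k}^{-1}x_{N_k}$ padded with zeros, and let $p_k=(h^k)^Tx=(h^k)^TXh^k>0$. Taking $h=h^k$ in~\eqref{A} shows that $p_k\le z_k\le1$ is necessary.

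Conversely, assume these bounds. We have $(Xh^k)_i=x_i$ for $i\ge k$. So for $l\ge k$ we get $(h^l)^TXh^k=p_l$, and therefore $p_k-p_l=(h^k-h^l)^TX(h^k-h^l)\ge0$. Choose binary random variables $\zeta_1\ge\dots\ge\zeta_n$ with $\E\zeta_k=p_k$, and let $H$ be the matrix with rows $(h^k)^T$. Then $\E\zeta=Hx$ and $\E\zeta\zeta^T=HXH^T$. By back substitution, $H^{-1}$ is upper triangular and nonnegative. Hence $\xi=H^{-1}\zeta$ is nonnegative, and $\xi_k=0$ whenever $\zeta_k=0$. The random point $(\xi,\zeta)$ has moments $(x,X,p)$, and Lemma~\ref{lem:closure} gives $(x,X,z)\in\cH_n$.

For the last claim, start from any $1>p_1>\dots>p_n>0$ and any upper triangular $H$ with positive diagonal and negative entries above it. Define $\zeta,\xi$ as before, and put $x=\E\xi$ and $X=\E\xi\xi^T\succ0$. For $i\ge k$ we have $(Xh^k)_i=\E\xi_i\zeta_k=x_i$. So the hypothesis holds with strict signs, and $x^TX^{-1}x=p_1<1$. Both properties persist near $(x,X)$. \qed

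\section{Proof of Theorem~\ref{main}}
\label{sec:proof1}

We first prove the inclusions, and then the three parts in order.

\subsection{Validity of the inequalities}
\label{sec:validity}

The set $\cD_n$ is convex. It is closed because the diagonal of $M$ bounds $U$ and $W$. It contains $\cS_n$, as one sees by taking $U=xw^T$ and $W=ww^T$. Hence $\cH_n\subseteq\cD_n$.

Let $(x,X,z)\in\cD_n$. From~\eqref{dnn} we get $X\succeq xx^T$ and $w_i\ge w_i^2$, so the point lies in $\cC_n$. Write $M$ as the Gram matrix of vectors $e,\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$, and put $\zeta_k=e-\eta_k$. Then $\|\zeta_k\|^2=z_k$ and $\langle\xi_i,\zeta_k\rangle=x_i-U_{ik}$. If $h_i\le0$ for all $i\ne k$, then
\begin{equation}\label{slackA}
z_k-2h^Tx+h^TXh=\Big\|\zeta_k-\sum_ih_i\xi_i\Big\|^2-2\sum_{i\ne k}h_iU_{ik}\ \ge\ 0.
\end{equation}
This proves~\eqref{A}.

Now let $z_i+z_j>1$ and $\sigma_i\sigma_j>0$. Put $\bar\xi_k=\xi_k-x_ke$ and $\bar\zeta_k=\zeta_k-z_ke$. Then
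\[
\|\bar\xi_k\|=\sigma_k,\qquad\|\bar\zeta_k\|^2=z_kw_k,\qquad\langle\bar\xi_k,\bar\zeta_k\rangle=x_kw_k,\qquad\langle\bar\zeta_i,\bar\zeta_j\rangle=W_{ij}-w_iw_j.
\]
With $\chi=\angle(\bar\xi_i,-\bar\xi_j)\in[0,\pi]$ we have $X_{ij}=x_ix_j-\sigma_i\sigma_j\cos\chi$. So~\eqref{B} says that $\chi\ge\psi_{ij}-\theta_i-\theta_j$. If $z_i=1$ or $z_j=1$, this holds because $\theta_i$ or $\theta_j$ equals $\pi/2$. Otherwise $\angle(\bar\xi_k,\bar\zeta_k)=\theta_k$ for $k=i,j$. Using first $W_{ij}\ge0$ and then the triangle inequality for angles, we obtain
\begin{equation}\label{slackB}
\psi_{ij}\ \le\ \angle(\bar\zeta_i,-\bar\zeta_j)\ \le\ \theta_i+\chi+\theta_j.
\end{equation}
Hence $\cD_n\subseteq\cK_n$.

\subsection{Nonpositive off-diagonal entries}

Let $Q_{ij}\le0$ for $i\ne j$, let~\eqref{valid} be valid for $\cS_n$, and let $(x,X,z)\in\cC_n$ satisfy~\eqref{A}. We show that~\eqref{valid} holds at this point.

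Validity along rays of $\R^n_+$, with all indicators equal to one, gives $v^TQv\ge0$ for $v\ge0$. Since $y^TQy\ge|y|^TQ|y|$ for every $y$, we get $Q\succeq0$. Inequality~\eqref{valid} remains valid when $Q$ is replaced by $Q+\varepsilon I$. Letting $\varepsilon\downarrow0$ at the end, we may assume $Q\succ0$. Relabel the variables so that $z_1\ge\dots\ge z_n$.

As in the evaluation of a Lov\'asz extension (see~\cite{Lov} and, in this setting, \cite{HGP,LAGK}), we switch the variables on in this order. Put $F(v)=v^TQv-2b^Tv$. For $k=0,\dots,n$, let $v^k$ minimize $F$ over $\{v\ge0: v_i=0\ \forall i>k\}$, and put $s^k=Qv^k-b$. The optimality conditions are
\begin{equation}\label{kkt}
s^k_i\ge0\quad\forall i\le k,\qquad v_i^ks_i^k=0\quad\forall i\in[n].
\end{equation}
For $k\in[n]$, let $d^k=v^k-v^{k-1}$ and $g^k=Qd^k=s^k-s^{k-1}$. These vectors have three properties.

\begin{itemize}[leftmargin=*]
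\item[(i)] \emph{$d^k\ge0$.} Write $d^k=d^+-d^-$, where $d^\pm\ge0$ have disjoint supports. If $d_i^->0$, then $v_i^{k-1}>0$, so $i<k$ and $s_i^{k-1}=0\le s_i^k$. Thus $g_i^k\ge0$, and
\[
0\le(d^-)^Tg^k=(d^-)^TQd^+-(d^-)^TQd^-\le-(d^-)^TQd^-.
\]
Since $Q\succ0$, this forces $d^-=0$.

\item[(ii)] \emph{$g_i^k\le0$ for $i\ne k$.} If $d_i^k=0$, then $g_i^k=\sum_{j\ne i}Q_{ij}d_j^k\le0$ by~(i). If $d_i^k>0$, then $v_i^k>0$, so $i<k$ and $s_i^k=0\le s_i^{k-1}$.

\item[(iii)] \emph{$(d^l)^TQd^k=0$ for $l<k$.} If $d_i^l>0$, then $v_i^{k-1}$ and $v_i^k$ are positive by~(i). Hence $g_i^k=0$ by~\eqref{kkt}.
\end{itemize}

Put $\mu_k=(d^k)^TQd^k$. Let $h^k=g^k/\mu_k$ if $\mu_k>0$, and $h^k=0$ otherwise. By~(iii) and Bessel's inequality for the inner product defined by $Q$, we have $y^TQy\ge\sum_k\mu_k((h^k)^Ty)^2$ for all $y$. Moreover $\sum_kg^k=Qv^n$. Thus
\[
Q\succeq\sum_{k=1}^n\mu_kh^k(h^k)^T,\qquad b=\sum_{k=1}^n\mu_kh^k-s^n.
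\]
By~(ii), $h^k$ is feasible in the definition of $\varphi_k$. Since $X\succeq0$, $x\ge0$ and $s^n\ge0$, inequality~\eqref{A} gives
\[
\langle Q,X\rangle-2b^Tx\ \ge\ \sum_{k=1}^n\mu_k\big((h^k)^TXh^k-2(h^k)^Tx\big)\ \ge\ -\sum_{k=1}^n\mu_kz_k.
\]
By~\eqref{kkt} and~(iii), $F(v^k)=-(v^k)^TQv^k=-\sum_{l\le k}\mu_l$. With $z_0=1$ and $z_{n+1}=0$, summation by parts yields
\begin{align*}
\langle Q,X\rangle-2b^Tx+c^Tz+c_0&\ge c_0+\sum_{k=1}^n(c_k-\mu_k)z_k\\
&=\sum_{k=0}^n(z_k-z_{k+1})\big(F(v^k)+c([k])+c_0\big).
\end{align*}
The second factor of the $k$th term is the left-hand side of~\eqref{valid} at the point of $\cS_n$ that has continuous part $v^k$ and exactly its first $k$ indicators equal to one. So every term is nonnegative.

\medskip
\emph{Part~I of Theorem~\ref{main} is now proved.}

\subsection{The bivariate hull}

Let $(x,X,z)\in\cK_2$. By Part~I, this point satisfies all valid inequalities~\eqref{valid} with $Q_{12}\le0$. For those with $Q_{12}>0$, it is enough to find a point of $\cH_2$ with the same $x,X_{11},X_{22},z$ and with off-diagonal entry $X_{12}'\le X_{12}$. By Lemma~\ref{lem:closure}, we may also use smaller values of $X_{11},X_{22}$ and $z$.

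Suppose first that $X_{12}\ge x_1x_2$. Take independent binary $\zeta_1,\zeta_2$ with means $z_1,z_2$, and put $\xi_i=(x_i/z_i)\zeta_i$. (If $z_i=0$, then $x_i=0$ and we put $\xi_i=0$.) Then $\E\xi=x$, $\E\xi_i^2\le X_{ii}$ and $X_{12}'=x_1x_2$.

Now suppose that $0\le X_{12}<x_1x_2$. Then $x_1,x_2>0$, and $X\succeq xx^T$ forces $\sigma_1,\sigma_2>0$. Put $z_i^0=x_i^2/X_{ii}\le z_i$. If $z_1^0+z_2^0\le1$, take binary $\zeta_1,\zeta_2$ with means $z_1^0,z_2^0$ and $\zeta_1\zeta_2=0$, and put $\xi_i=(x_i/z_i^0)\zeta_i$. Then $\E\xi_i^2=X_{ii}$ and $X_{12}'=0$.

If $z_1^0+z_2^0>1$, keep $x,X_{11},X_{22}$ fixed, and regard $\Delta=\psi_{12}-\theta_1-\theta_2$ as a continuous function on the segment from $z^0$ to $z$. At $z^0$ we have $\theta_1=\theta_2=0$, so $\Delta(z^0)>0$.
\begin{itemize}[leftmargin=*]
\item If $\Delta(z)>0$, Lemma~\ref{lem:atoms} gives $X_{12}'=x_1x_2-\sigma_1\sigma_2\cos\Delta(z)$, which is at most $X_{12}$ by~\eqref{B}.
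\item If $\Delta(z)\le0$, the segment contains points $z'\le z$ with $\Delta(z')>0$ arbitrarily small. Apply Lemma~\ref{lem:atoms} at these points, raise $z'$ to $z$, and pass to the limit. This gives $X_{12}'=x_1x_2-\sigma_1\sigma_2\le X_{12}$.
\end{itemize}
Hence $\cK_2=\cH_2$. It follows that $\cK_n$ consists of the points of $\cC_n$ that satisfy~\eqref{A} and whose restrictions to pairs of indices lie in $\cH_2$. In particular, $\cK_n$ is closed and convex.

\medskip
\emph{Part~II of Theorem~\ref{main} is now proved.}

\subsection{The exact sign patterns}

Suppose that no pair in $E^+$ meets a different pair of the pattern. A conforming $Q$ is then block diagonal after a permutation, and each block has order two or has nonpositive off-diagonal entries. The infimum of $\langle Q,X\rangle-2b^Tx+c^Tz$ over $\cS_n$ is the sum of the infima for the blocks. The restriction of a point of $\cK_n$ to a block $I$ lies in $\cK_{|I|}$. So exactness follows from Parts~I and~II.

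Suppose instead that a pair in $E^+$ meets a different pair. After relabeling, one of the matrices
\[
Q^{\rm a}=\begin{pmatrix}2&0&1\\0&2&1\\1&1&2\end{pmatrix},\qquad
Q^{\rm b}=\begin{pmatrix}2&-1&1\\-1&2&0\\1&0&2\end{pmatrix},
\]
padded with zeros, conforms to the pattern. Padding with zeros maps $\cK_3$ into $\cK_n$, so we may take $n=3$. For either matrix, let $m(T)$ be the minimum of $(v-\one)^TQ(v-\one)$ over $\{v\in\R^3: v_T=0\}$. We use the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc|c}
 &m(1)&m(2)&m(3)&m(12)&m(13)&m(23)&m(123)&c\\ \hline
Q^{\rm a}&\frac43&\frac43&1&2&\frac{11}2&\frac{11}2&10&(\frac23,\frac43,1)\\
Q^{\rm b}&1&\frac43&\frac43&\frac32&\frac{11}2&4&6&(\frac16,\frac43,\frac43)
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|c}
 &v^0&v^1&v^2&v^3&(\nu_0,\nu_1,\nu_2,\nu_3)\\ \hline
Q^{\rm a}&(0,0,2)&(\frac23,0,\frac53)&(1,1,1)&(\frac32,\frac32,0)&(3,0,-6,4)\\
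Q^{\rm b}&(0,0,\frac32)&(\frac13,0,\frac43)&(1,1,1)&(\frac53,\frac43,0)&(16,-9,-12,9)
\end{array}
\]
Since $c(T)\le m(T)$ for all $T$, the inequality
\begin{equation}\label{gap}
\langle Q,X\rangle-2\one^TQx+\one^TQ\one\ \ge\ c^T(\one-z)
\end{equation}
is valid for $\cS_3$. Let $z^l$ be the indicator vector of the support of $v^l$. Then~\eqref{gap} is tight at the four points $(v^l,v^l(v^l)^T,z^l)$. Let $(\xi,\zeta)$ be uniform on the four pairs $(v^l,z^l)$, with moments $P=(x,X,z)$. We show that $P$ is an interior point of $\cK_3$. As~\eqref{gap} is tight at $P$, it must then fail somewhere on $\cK_3$.

Clearly $x>0$, $X>0$ and $z=(\frac34,\frac12,\frac34)$. Up to scaling, $\sum_l\nu_lv^l=0$ is the only linear relation among the $v^l$, and $\sum_l\nu_l\ne0$. So the $v^l$ are affinely independent and $X\succ xx^T$. To treat~\eqref{A} and~\eqref{B}, we apply Section~\ref{sec:validity} to the random variables $1,\xi_i,1-\zeta_i$, with the inner product $\langle f,g\rangle=\E fg$.

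If~\eqref{A} were tight for some $k$, then~\eqref{slackA} would give an $h$ with $h^Tv^l=z_k^l$ for all $l$. This implies $\sum_l\nu_lz_k^l=0$. But $\sum_l\nu_lz^l$ equals $(-2,-2,-3)$ for $Q^{\rm a}$ and $(-12,-3,-5)$ for $Q^{\rm b}$.

If~\eqref{B} were tight for $\{i,j\}$, then, since $\chi>0$, both inequalities in~\eqref{slackB} would be equalities. For $\{1,2\}$ the first is strict, because $W_{12}=\frac14$. For $\{i,3\}$, equality would place the direction of $-\bar\xi_3$ on the shortest arc between those of $\bar\zeta_i$ and $-\bar\zeta_3$. Then $\xi_3$ would be an affine function of $(\zeta_i,\zeta_3)$. But $\xi_3$ takes four values, while $(\zeta_i,\zeta_3)$ takes three.

So all constraints are strict at $P$. They are continuous near $P$; for $\varphi_k$, this holds because it is convex and finite on $\{X\succ0\}$. Hence $P$ is an interior point of $\cK_3$.

\medskip
\emph{Part~III follows, and the proof of Theorem~\ref{main} is complete.}

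\section{Proofs of Theorems~\ref{three} and~\ref{limits}}
\label{sec:proof23}

\subsection{The trivariate hull}

Let $Q\succ0$ and $c\ge0$. The function $2b^Tx-\langle Q,X\rangle-c^Tz$ has a maximizer over $\cS_3$ in which $z$ indicates the support $J$ of $x$, and there $Q_Jx_J=b_J$. Conversely, every $J$ in~\eqref{cuts3} gives a point of $\cS_3$. So the right-hand side of~\eqref{cuts3} is the maximum of the left-hand side over $\cS_3$. The inequalities~\eqref{cuts3} are therefore valid, and they imply every valid inequality~\eqref{valid} with $Q\succ0$ and $c\ge0$. By a limit, they also imply those with $Q\succeq0$ and $c\ge0$.

Consider now an arbitrary valid inequality~\eqref{valid}. If $c_i<0$, replacing $z_i$ by $1$ gives a valid inequality, which implies the original one when $z_i\le1$. So we may assume $c\ge0$. By adding $\varepsilon$ to $c_0$ and $\varepsilon I$ to $Q$, and rescaling the variables, we may also assume $c_0>0$ and $Q_{ii}=1$. Since $X\ge0$ is imposed, it remains to find a PSD matrix $Q'\le Q$ such that~\eqref{valid} stays valid with $Q'$ in place of $Q$.

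\paragraph{Validity in terms of angles.}
Put $r_J=\sqrt{c_0+c(J)}$ and $r=r_{[3]}$. Inequality~\eqref{valid} is valid if and only if
\[
\begin{pmatrix}r_J^2&-b_J^T\\-b_J&Q_J\end{pmatrix}
\]
is copositive for every $J\subseteq[3]$. A matrix of order at most four is copositive if and only if it is the sum of a PSD matrix and a nonnegative matrix~\cite{Dia}, and the latter can be taken with zero diagonal. So the condition for $J$ is that there exist unit vectors $y^0$ and $y^i$, $i\in J$, with
\[
\langle y^i,y^j\rangle\le Q_{ij},\qquad\langle y^i,y^0\rangle\ge b_i/r_J\qquad(i,j\in J).
\]
In particular, $Q_{ij}\ge-1$, and $b_i\le r_J$ for $i\in J$. For $i\in J$ define
\[
\alpha_i^J=\arccos\max\{-1,b_i/r_J\},\qquad\alpha_i=\alpha_i^{[3]},\qquad\beta_{ij}=\min\{\pi,\ \alpha_i^{ij}+\alpha_j^{ij}\}.
\]
Call $\gamma=(\gamma_{12},\gamma_{13},\gamma_{23})\in[0,\pi]^3$ \emph{admissible} if~\eqref{valid} is valid when each $Q_{ij}$, $i\neq j$, is replaced by $\cos\gamma_{ij}$. By the above, $\gamma$ is admissible if and only if $\gamma\le\beta$ and there are unit vectors $y^0,\dots,y^3$ with
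\begin{equation}\label{config}
\angle(y^i,y^j)\ge\gamma_{ij},\qquad\angle(y^i,y^0)\le\alpha_i\qquad(i,j\in[3],\ i\ne j).
\end{equation}

\paragraph{Two estimates.} We claim that, for every ordering of the indices,
\begin{equation}\label{beta}
\beta_{12}\le\alpha_1+\alpha_2,\qquad\beta_{12}\le\beta_{13}+\beta_{23}.
\end{equation}
If $b_1+b_2\le0$, then $\alpha_1+\alpha_2\ge\pi$ and the first estimate holds. Otherwise we may assume $b_1\ge|b_2|$. Differentiation shows that $t\mapsto\arccos(tb_1)+\arccos(tb_2)$ is nonincreasing on $[0,1/r_{12}]$. Comparing $t=1/r$ with $t=1/r_{12}$ gives the first estimate.

Next we show that $\alpha_1\le\alpha_1^{13}+\alpha_3^{23}$. If $b_1\le0$, then already $\alpha_1\le\alpha_1^{13}$. If $b_1>0$, let $\delta=\arccos(r_3/r_{23})\le\alpha_3^{23}$. Both $\alpha_1^{13}$ and $\delta$ lie in $[0,\pi/2]$, and $r_{13}^2r_{23}^2-r_3^2r^2=c_1c_2\ge0$. Hence
\[
\cos(\alpha_1^{13}+\delta)\le\frac{b_1}{r_{13}}\cdot\frac{r_3}{r_{23}}\le\frac{b_1}r=\cos\alpha_1,
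\]
as required. By symmetry, $\alpha_2\le\alpha_2^{23}+\alpha_3^{13}$. Adding these two bounds, and using $\beta_{12}\le\min\{\pi,\alpha_1+\alpha_2\}$, gives the second estimate.

\paragraph{A maximal admissible triple.}
The triple $\gamma_{ij}^0=\arccos\min\{1,Q_{ij}\}$ is admissible. By compactness, there is an admissible $\gamma\ge\gamma^0$ with the largest sum. Fix vectors satisfying~\eqref{config} for this $\gamma$, and let $G$ be their Gram matrix. We claim that $\gamma$ satisfies the triangle inequalities.

Suppose that $\gamma_{12}>\gamma_{13}+\gamma_{23}$. By~\eqref{beta} and symmetry, we may assume $\gamma_{13}<\beta_{13}$. Maximality then forces $\angle(y^1,y^3)=\gamma_{13}$. Therefore
\[
\angle(y^2,y^3)\ge\gamma_{12}-\gamma_{13}>\gamma_{23}.
\]
Let $G'$ be the Gram matrix of a second configuration in a plane. In it, $y^1$ is at angle $\alpha_1$ on one side of $y^0$, and $y^j$ is at angle $\min\{\alpha_j,\pi-\alpha_1\}$ on the other side, for $j=2,3$. By~\eqref{beta}, this configuration has $\angle(y^1,y^j)=\min\{\pi,\alpha_1+\alpha_j\}\ge\beta_{1j}$. For small $\varepsilon>0$, unit vectors with Gram matrix $(1-\varepsilon)G+\varepsilon G'$ thus satisfy~\eqref{config} and have $\angle(y^1,y^3)>\gamma_{13}$. So $\gamma_{13}$ can be increased, a contradiction.

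The three angles among three unit vectors sum to at most $2\pi$. So~\eqref{config} gives $s:=\frac12\sum_{i<j}\gamma_{ij}\le\pi$. The matrix $Q'$ with unit diagonal and $Q_{ij}'=\cos\gamma_{ij}$ satisfies
\[
\det Q'=4\sin s\prod_{i<j}\sin(s-\gamma_{ij})\ge0.
\]
Its smaller principal minors are also nonnegative, so $Q'\succeq0$. Finally, $Q'\le Q$ because $\gamma\ge\gamma^0$.

\medskip
\emph{This proves Theorem~\ref{three}.}

\subsection{A boundary point of degree five}

A point padded with zeros lies in $\cH_n$ if and only if the original point lies in $\cH_3$. So we take $n=3$. Let $\tau$ be the infimum of the feasible values of $X_{11}$. It is attained if finite, since $\cH_3$ is closed.

\paragraph{Reduction to one parameter.}
Let $\Gamma(y)$ be the infimum of $X_{11}$ over the points of $\cH_2$ with
\begin{equation}\label{slice}
x=(\tfrac54,\tfrac34),\qquad X_{12}=\tfrac34,\qquad X_{22}=\tfrac32,\qquad z=(y,\tfrac34).
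\end{equation}
This is a convex function with values in $[0,+\infty]$. We claim that
\begin{equation}\label{onepar}
2\tau=\inf_{0<s\le1}\Phi(s),\qquad\Phi(s):=\frac9{16s}+\Gamma\Big(\frac74-s\Big).
\end{equation}
By Lemma~\ref{lem:closure}, a feasible point equals the moments of some $(\xi,\zeta)$ plus $(0,C,0)$, with $C$ PSD and nonnegative. We have
\[
0=X_{33}-2x_3+z_3=\E(\xi_3-\zeta_3)^2+C_{33}.
\]
So $\xi_3=\zeta_3$ and the third row of $C$ vanishes. The event $\zeta_3=1$ has probability $\frac12$. On it, $\xi_2=0$ because $X_{23}=0$, and $\xi_1$ has conditional mean $2X_{13}=\frac34$. Put $s=\E[\zeta_1\mid\zeta_3=1]$. By Cauchy--Schwarz, $s>0$ and $\E[\xi_1^2\mid\zeta_3=1]\ge9/(16s)$.

Now take the conditional moments of the first two variables given $\zeta_3=0$. Add $2C_{\{1,2\}}$ to the matrix part, and raise $z_2$ to $\frac34$ if necessary. The result is a point of $\cH_2$ satisfying~\eqref{slice} with $y=\frac74-s$. Hence $2X_{11}\ge\Phi(s)$.

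Conversely, take any point of $\cH_2$ satisfying~\eqref{slice} with $y=\frac74-s$, and pad it with zeros. Average it with the moments of the random point given by $\xi_3=\zeta_3=1$, $\xi_2=\zeta_2=0$, $\E\zeta_1=s$ and $\xi_1=3\zeta_1/(4s)$. The average has the prescribed coordinates. This proves~\eqref{onepar}.

\paragraph{Solving the parametric problem.}
For $t\in(\frac16,\frac4{21})$, put
\[
u=\Big(\frac{1+t^2}{1-t},\ 1-t\Big),\qquad a=\Big(\frac{2-5t}{1-t},\ \frac{1+t}t\Big),\qquad\lambda=\frac3{4(1+t^2)}.
\]
The hypotheses of Lemma~\ref{lem:cut} hold. Indeed, $a_2>u_2>0$; the condition $a_1>u_1$ reads $t^2+5t<1$; and the condition $u_1u_2\ge(a_1-u_1)(a_2-u_2)$ reads $6t\ge1$. Give the points $u$, $(a_1,0)$, $(0,a_2)$ the weights $\lambda$, $\frac14$, $\lambda t^2$. The resulting moments satisfy~\eqref{slice} with $y=\frac14+\lambda$. Inequality~\eqref{cut} is tight there and has a positive coefficient on $X_{11}$. So
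\[
\Gamma\big(\tfrac14+\lambda\big)=\lambda u_1^2+\tfrac14a_1^2=\frac{28t^2-20t+7}{4(1-t)^2}.
\]
The corresponding value $s=\frac32-\lambda$ lies in $(0,1)$ and has positive derivative in $t$. We obtain
\[
4\Phi(s)=R(t):=\frac{3(1+t^2)}{1+2t^2}+\frac{28t^2-20t+7}{(1-t)^2},\qquad
R'(t)=\frac{6(6t-1)}{(1-t)^3}-\frac{6t}{(1+2t^2)^2}.
\]
With $\rho=1/t$, the equation $R'(t)=0$ becomes $q(\rho)=0$, where
\[
q(\rho)=(\rho-6)(\rho^2+2)^2+\rho(\rho-1)^3=\rho^5-5\rho^4+\rho^3-21\rho^2+3\rho-24.
\]
Since $q(\frac{21}4)<0<q(6)$, there is a critical point $t^*\in(\frac16,\frac4{21})$. As $\Phi$ is convex, it gives a global minimum. Thus $\tau=R(t^*)/8$.

\paragraph{The Galois group.}
The monic polynomial $q$ is negative at the integers $\rho\le5$ and positive at the integers $\rho\ge6$, so it has no rational root. Its factorizations into irreducibles modulo $2$ and $5$ are
\[
q\equiv\rho(\rho^4+\rho^3+\rho^2+\rho+1)\pmod2,\qquad q\equiv(\rho-1)(\rho+1)(\rho^3+2\rho-1)\pmod5.
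\]
The first excludes a quadratic factor over $\mathbb Q$, so $q$ is irreducible. By Dedekind's theorem, its Galois group contains a $4$-cycle and a $3$-cycle. The group thus has order divisible by $60$ and contains an odd permutation, so it is the full symmetric group.

If $\tau$ were rational, clearing denominators in $R(t)=8\tau$ would give a rational polynomial of degree at most four that vanishes at $t^*$. This polynomial is nonzero because $R$ has a pole at $t=1$. That is impossible, since $t^*$ has degree five. As $5$ is prime, we conclude that $\mathbb Q(\tau)=\mathbb Q(t^*)$.

\medskip
\emph{This proves Part~I of Theorem~\ref{limits}.}

\subsection{Four or more variables}

If a convex set is the projection of a spectrahedron, then so is its cone of valid linear inequalities; see~\cite[Chapter~3]{NP}. So is every linear section of that cone. For $\cH_n$, the section $c=0$ consists of the triples $(Q,b,c_0)$ for which
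$\left(\begin{smallmatrix}c_0&-b^T\\-b&Q\end{smallmatrix}\right)$
is copositive. By~\cite[Corollary~3.18]{BKT}, the cone of copositive matrices of order at least five is not the projection of a spectrahedron.

\medskip
\emph{This proves Part~II of Theorem~\ref{limits}.}

\section{Technical Lemmata}
\label{sec:lemmata}

The first lemma identifies the points that are added by taking the closure of $\conv(\cS_n)$.

\begin{lemma}\label{lem:closure}
$\cH_n$ consists of the points $P+(0,C,0)$, where $P\in\conv(\cS_n)$ and $C$ is a finite sum of matrices $yy^T$ with $y\ge0$. Moreover, a point stays in $\cH_n$ if some $X_{ii}$ is increased, or if some $z_i$ is increased to a value at most $1$.
\end{lemma}

\begin{proof}
Let $P\in\cH_n$ and $y\ge0$. As $\varepsilon\downarrow0$, the points $(1-\varepsilon)P+\varepsilon(y/\sqrt\varepsilon,\,yy^T/\varepsilon,\,\one)$ of $\cH_n$ tend to $P+(0,yy^T,0)$. This proves one inclusion and the claim about $X_{ii}$.

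Conversely, by Carath\'eodory's theorem, each point of $\conv(\cS_n)$ can be written as
\[
\sum_{l=1}^N\big(\sqrt{\lambda_l}\,y^l,\ y^l(y^l)^T,\ \lambda_lz^l\big).
\]
Here $N$ depends only on $n$, $\lambda$ is a probability vector, $z^l$ is binary, and $y^l\ge0$ vanishes wherever $z^l$ does. Along a convergent sequence of such points the $y^l$ are bounded, so the limit has the same form. Its terms with $\lambda_l>0$ sum to a point of $\conv(\cS_n)$, and the other terms sum to $(0,C,0)$.

Finally, the affine map that sets $z_i$ to $1$ sends $\cS_n$, and hence $\cH_n$, into itself. Convexity gives the intermediate values of $z_i$.
\end{proof}

The next lemma turns~\eqref{A} into a finite formula.

\begin{lemma}\label{lem:phi}
If $X\succeq xx^T$, the supremum in~\eqref{A} is attained and~\eqref{phi} holds.
\end{lemma}

\begin{proof}
The objective is at most $2h^Tx-(h^Tx)^2\le1$. A quadratic function that is bounded above on a polyhedron attains its supremum there~\cite{FW}. Choose a maximizer $h$ whose support $J$ is minimal.

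Suppose that $X_J$ is singular. Then some $d\ne0$ supported in $J$ has $d^TXd=0$, and hence $Xd=0$ and $d^Tx=0$. Moving $h$ along $d$ or $-d$ until the first of its nonzero entries vanishes contradicts minimality. So $X_J\succ0$. Stationarity gives $h_J=X_J^{-1}x_J$, with value $x_J^TX_J^{-1}x_J$. Conversely, each $J$ in~\eqref{phi} gives a feasible $h$ with this value.
\end{proof}

The third lemma shows that the bound in~\eqref{B} is attained by a random point with three values.

\begin{lemma}\label{lem:atoms}
Let $x\in\R^2_+$ and $z\in[0,1]^2$ satisfy $\lambda:=z_1+z_2-1>0$. Let $X_{ii}>x_i^2$ and $X_{ii}z_i\ge x_i^2$ for $i=1,2$. In the notation~\eqref{angles}, assume that $\theta_1+\theta_2<\psi:=\psi_{12}$. Then $w_1,w_2>0$. For $\{i,j\}=\{1,2\}$, put
\[
\kappa_i=\frac{\sigma_i}{\sqrt{z_iw_i}},\qquad\delta_i=\kappa_i\sin\theta_i\cot\psi,\qquad u_i=\frac{x_i}{z_i}-\delta_i,\qquad a_i=\frac{x_i}{z_i}+\frac{\lambda\delta_i}{w_j}.
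\]
Then $a_i\ge u_i>0$, with $a_i>u_i$ if $\theta_i>0$, and $u_1u_2>(a_1-u_1)(a_2-u_2)$. Let $(\xi,\zeta)$ take the values
\begin{equation}\label{atoms}
\big(u,(1,1)\big),\qquad\big((a_1,0),(1,0)\big),\qquad\big((0,a_2),(0,1)\big)
\end{equation}
with probabilities $\lambda,w_2,w_1$. Then $\E\xi=x$, $\E\zeta=z$, $\E\xi_i^2=X_{ii}$, and
\[
\E\xi_1\xi_2=x_1x_2-\sigma_1\sigma_2\cos(\psi-\theta_1-\theta_2).
\]
\end{lemma}

\begin{proof}
If $w_i=0$, then $\theta_i=\pi/2\ge\psi$, which is excluded. The definitions give
\[
\lambda+w_j=z_i,\qquad\cos^2\psi=\frac{w_1w_2}{z_1z_2},\qquad\sin^2\psi=\frac{\lambda}{z_1z_2},\qquad\frac{x_i}{z_i}=\kappa_i\cos\theta_i.
\]
Hence $u_i=\kappa_i\sin(\psi-\theta_i)/\sin\psi>0$ and $a_i-u_i=z_i\delta_i/w_j\ge0$. Since $0\le\theta_i<\psi-\theta_j<\pi/2$, we get
\[
(a_1-u_1)(a_2-u_2)=\frac{\kappa_1\kappa_2\sin\theta_1\sin\theta_2}{\sin^2\psi}<u_1u_2.
\]
The identities $\E\zeta=z$ and $\E\xi=x$ follow from $\lambda+w_j=z_i$. Next,
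\[
\E\xi_i^2=\frac{x_i^2}{z_i}+\frac{\lambda z_i\delta_i^2}{w_j}=\frac{x_i^2}{z_i}+\sigma_i^2\sin^2\theta_i=X_{ii}.
\]
Finally,
\[
\E\xi_1\xi_2=\lambda u_1u_2=\frac{\sigma_1\sigma_2}{\cos\psi}\sin(\psi-\theta_1)\sin(\psi-\theta_2),\qquad x_1x_2=\frac{\sigma_1\sigma_2}{\cos\psi}\cos\theta_1\cos\theta_2.
\]
The last claim now follows from the identity
\[
\sin(\psi-\theta_1)\sin(\psi-\theta_2)=\cos\theta_1\cos\theta_2-\cos\psi\cos(\psi-\theta_1-\theta_2).\qedhere
\]
\end{proof}

The last lemma gives a supporting hyperplane through these three points. Up to parametrization, it is the rank-two inequality found for the bounded set in~\cite{ZOY}.

\begin{lemma}\label{lem:cut}
Let $0<u_i<a_i$ for $i=1,2$, and suppose that $u_1u_2\ge(a_1-u_1)(a_2-u_2)$. Put
\[
Q=\begin{pmatrix}u_2/(a_1-u_1)&1\\1&u_1/(a_2-u_2)\end{pmatrix},\qquad p(v)=(v-u)^TQ(v-u).
\]
Then the inequality
\begin{equation}\label{cut}
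\langle Q,X\rangle-2u^TQx+u^TQu\ \ge\ p(0,a_2)(1-z_1)+p(a_1,0)(1-z_2)
\end{equation}
is valid for $\cS_2$ and is tight at the three points given by~\eqref{atoms}.
\end{lemma}

\begin{proof}
On $\cS_2$ the left-hand side equals $p(x)$, so tightness is clear. The hypothesis gives $Q\succeq0$, which proves validity for $z=(1,1)$. Since $\partial_1p(a_1,0)=\partial_2p(0,a_2)=0$, the points $(a_1,0)$ and $(0,a_2)$ minimize $p$ on the two axes. This covers $z=(1,0)$ and $z=(0,1)$. For $z=0$, we have
\[
p(0,0)=p(u_1,0)+p(0,u_2)+2u_1u_2\ge p(a_1,0)+p(0,a_2).\qedhere
\]
\end{proof}

\end{document}
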